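# Nonlinear stability of gap solitons supported by a localized nonlinearity in periodic media

Claude

*Autonomous unpublished manuscript*

## Abstract

Gap solitons (GSs) are saddle points of the energy, and in a sinusoidal lattice they may carry infinitely many internal modes. For these reasons, their stability is usually inferred from linearized spectra and simulations. We consider the nonlinear Schrödinger equation with a periodic potential and a repulsive cubic nonlinearity concentrated at one point. In this model, Dror and Malomed found numerically that the GSs in the first finite bandgap are stable. We prove that, under explicit nonresonance conditions, they are stable in the full nonlinear equation, for all times, against all small finite-energy perturbations. The perturbed solution splits asymptotically into a nearby GS and linear Bloch waves. Infinitely many gaps may be open, and the radiative damping of all internal modes is derived rather than assumed. For the potential $-\varepsilon\cos 2x$ with $0<\varepsilon\le1$, the conditions are verified in the upper nine tenths of the gap, apart from an interval of length $\varepsilon^2/6$ and finitely many points.

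## I. INTRODUCTION

Periodic potentials, such as photonic lattices in optics and optical lattices in Bose-Einstein condensates [1], allow a repulsive nonlinearity to create bright solitons. These gap solitons (GSs), whose chemical potential lies in a finite bandgap, have been observed experimentally [2]. Waves can also be localized by a spatial modulation of the nonlinearity [3], the extreme case being a cubic term multiplied by a $\delta$-function [4].

The two ingredients were combined by Sukhorukov and Kivshar [5], who analyzed the linear stability of states pinned to a nonlinear defect in a Kronig-Penney lattice. Dror and Malomed [6] treated the sinusoidal lattice. A central finding of Ref. [6] is that the repulsive $\delta$-function supports stable GSs in the first finite bandgap. It rests on computed eigenvalues and finite-time simulations. The stability theory of GSs in uniformly nonlinear lattices is likewise concerned mainly with the linearized problem [7, 8].

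Linear stability does not settle the matter. Waves in the band below the GS have negative energy, so the conservation laws do not confine a perturbation, and an internal mode can grow by radiating waves of the opposite energy [9, 10]. The usual route to a proof is to show that the internal modes are damped according to the nonlinear Fermi golden rule [11]. A lattice, however, may create such modes in infinitely many gaps.

Asymptotic stability is known for a point nonlinearity without a lattice, with no internal mode or with one [12]. Cuccagna and Visciglia [13] proved it for ground states in periodic potentials with finitely many bands, assuming the golden rule. They left aside potentials with infinitely many bands because of the infinite number of modes. For nonlinear Dirac equations, where the energy is also indefinite, there are results for small solitons [14] and conditional results with finitely many modes [15]. We know of no published proof of nonlinear stability for a GS of a continuum periodic Schrödinger equation.

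This work gives such a proof for the model of Ref. [6], overcoming both the indefinite energy and the infinite set of modes. Instead of deriving equations for the mode amplitudes, we decompose the field at the $\delta$-function into frequency windows. Four ideas are adapted from elsewhere: Penrose's criterion for a dispersion function [16], the bound on radiation from a point source [17], the exclusion of resonances with negative-energy waves [15], and the combination of compactness with a Liouville theorem [18].

Section II introduces the model and states the result, and Sec. III treats the linearized problem. The nonlinear estimates are derived in Sec. IV and used in Sec. V to prove stability. Section VI verifies the hypotheses for the sinusoidal lattice, and Sec. VII concludes the paper.

## II. THE MODEL

We consider

$$i\psi_t=H\psi+\delta(x)|\psi|^2\psi,\qquad H=-\tfrac12\partial_x^2+V(x),\tag{1}$$

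where $V$ is real, Lipschitz, $\pi$-periodic, and has zero mean. Ref. [6] corresponds to $V=-\varepsilon\cos2(x+\xi)$. Equation (1) is globally well posed in $H^1(\mathbb R)$ and conserves

$$N=\|\psi\|_2^2,\qquad \mathcal H=\langle\psi,H\psi\rangle+\tfrac12|\psi(0)|^4.\tag{2}$$

For $V=0$ this is proved in Ref. [19], and the term $V\psi$ is a bounded perturbation in $H^1$.

We use standard facts about Hill's operator [20]. Its spectrum, $\Sigma=[E_0,E_1]\cup[E_2,E_3]\cup\dots$, is absolutely continuous. For $\omega\in\Sigma$, no nonzero solution of $H\psi=\omega\psi$ is square integrable on a half-line. Both edges of the $n$-th gap $(E_{2n-1},E_{2n})$ equal $n^2/2+o(1)$, and its closure contains the $n$-th Dirichlet eigenvalue $\Lambda_n$ of $H$ on $[0,\pi]$. Closed gaps are counted as interior points of $\Sigma$.

Let $G_z=(H-z)^{-1}\delta$ and $M(z)=-1/G_z(0)$. Then $\operatorname{Im}M>0$ for $\operatorname{Im}z>0$, and

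$$M(z)^2=2(E_0-z)\prod_{n\ge1}\frac{(E_{2n-1}-z)(E_{2n}-z)}{(\Lambda_n-z)^2}.\tag{3}$$

On the real axis we take boundary values from above. They are imaginary and nonzero inside the bands, equal to $0$ or $\infty$ at the edges, and negative below $E_0$. In the $n$-th gap, $M$ increases from $0$ to $+\infty$ on $(E_{2n-1},\Lambda_n)$ and is negative on $(\Lambda_n,E_{2n})$. Since the gap lengths tend to zero, Eq. (3) gives

$$M(z)^2=-2z\,[1+o(1)]\tag{4}$$

as $z\to\infty$ with the distance to the finite gaps bounded below.

The GSs in the first gap are $e^{-i\mu t}\phi_\mu$, where

$$\phi_\mu=-A^3G_\mu,\qquad A^2=\phi_\mu(0)^2=M(\mu),\qquad E_1<\mu<\Lambda_1.\tag{5}$$

Their norm is $N(\mu)=M(\mu)M'(\mu)$. Fix $\mu$, and put $\phi=\phi_\mu$, $s_0=\mu-E_0$, $s_1=\mu-E_1$ and

$$f(\lambda)=\frac{M(\mu+\lambda)}{M(\mu)},\qquad k=\frac1{1-f},\qquad d=1+k+k^*,\tag{6}$$

where $h^*(\lambda)=\overline{h(-\bar\lambda)}$. The positive zeros $\lambda_1<\lambda_2<\dots$ of $d$ are the frequencies of the internal modes. We impose two conditions.

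**(C1)** $f(\lambda)\notin[1,3/2]$ for $\min(s_1,E_2-\mu)\le\lambda\le s_0$.

**(C2)** $4\mu$ is not an integer, and each $\mu+2\lambda_j$ is an interior point of $\Sigma$. For $j\le j'<j''$, the difference $\lambda_{j''}-\lambda_{j'}$ neither belongs to $[s_1,s_0]$ nor equals $2\lambda_j$.

Define $\operatorname{dist}(t)=\min_\theta\|\psi(t)-e^{i\theta}\phi\|_{H^1}$ and $\eta=\operatorname{dist}(0)$.

**Theorem.** *Under (C1) and (C2), there are $C,\eta_0>0$ such that every solution with $\eta\le\eta_0$ satisfies*

$$\operatorname{dist}(t)\le C\eta\quad\text{for all }t.\tag{7}$$

*Moreover, there are $\mu_+$, $\psi_+$ and a phase $\theta(t)$, with $|\mu_+-\mu|+\|\psi_+\|_{H^1}\le C\eta$ and $\dot\theta\to\mu_+$, such that*

$$\psi(t)-e^{-i\theta(t)}\phi_{\mu_+}-e^{-itH}\psi_+\to0\quad\text{in }L^2\cap L^\infty\text{ as }t\to+\infty.\tag{8}$$

**Corollary.** *Let $V=-\varepsilon\cos2(x+\xi)$ and $E_1+\frac1{10}(\Lambda_1-E_1)<\mu<\Lambda_1$. Then (7) and (8) hold in each of the following cases:*

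*(a) $\xi=0$, $0<\varepsilon\le1$, $|\mu-\frac12|\ge\varepsilon^2/12$ and $4\mu\notin\mathbb Z$. Here $\Lambda_1=E_2$, and the GS has infinitely many internal modes.*

*(b) $\xi$ is arbitrary, $0<\varepsilon\le1/5$ and $|\mu-\frac12|\ge\varepsilon^2$.*

From now on we replace $\psi$ by $e^{i\mu t}\psi$. Through Sec. V, the positions of bands and gaps are counted from $\mu$, so the lowest band is $[-s_0,-s_1]$.

Let $L=H-\mu+A^2\delta(x)$, so that $L\phi=0$. The resolvent identity gives

$$k(\lambda)=A^2\langle\delta,(L-\lambda)^{-1}\delta\rangle=\int\frac{d\sigma(s)}{s-\lambda}.$$

The positive measure $\sigma$ has infinite mass, and $d\sigma\le ds/2\pi$ in the bands. The eigenvalues of $L$ are the roots of $f=1$. The lowest one is $0$, and no eigenfunction vanishes at $x=0$.

Let $P$ project onto $\phi^\perp$, and let $\Pi$ be the spectral projection of $L$ onto the lowest band. Write $\psi=c(t)\phi+r$ with $r=P\psi$, and $\rho=|\psi(0,t)|^2-A^2$. Then

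$$ir_t=Lr+\rho\,\psi(0,t)P\delta,\qquad|\dot c|\lesssim|\rho|,\tag{9}$$

$$\mathcal H-\mu N+\tfrac12A^4=\langle r,Lr\rangle+\tfrac12\rho^2=O(\eta^2).\tag{10}$$

The only negative part of $L$ is the lowest band, and conservation of $N$ gives $|c|=1+O(\eta+\|r\|_2^2)$. Hence, near the soliton,

$$\|r\|_{H^1}+|\rho|\lesssim\operatorname{dist}\lesssim\eta+\|\Pi r\|_2.\tag{11}$$

By (9), (11) and Gronwall's inequality, a small distance changes at most by a fixed factor per unit time. The task is to control $\Pi r$ for all times.

## III. THE LINEARIZED PROBLEM

The linearized equation and its energy are

$$ir_t=Lr+A\rho P\delta,\qquad\rho=2A\operatorname{Re}r(0,t),\qquad\mathcal Q=\langle r,Lr\rangle+\tfrac12\rho^2,\tag{12}$$

with $r\perp\phi$.

### A. The internal modes

**Lemma 1.** *Under (C1), $d$ has no zeros with $\operatorname{Im}\lambda>0$, and $d(0)>0$. Its real zeros $\pm\lambda_j$ satisfy $\lambda_j>s_0$ and $d'(\lambda_j)>0$. There is exactly one $\lambda_j$ in each gap with $n\ge2$ in which $M$ takes positive values, and there are no others.*

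*Proof.* For $\lambda>0$ we have $\operatorname{Re}k(-\lambda)\ge0$. If $\lambda\le s_0$ and $k(-\lambda)$ is real, then $k(-\lambda)\ge1$. On the interval in (C1), $k(\lambda)$ is finite, and either $\operatorname{Re}k(\lambda)\ge0$ or $-2<k(\lambda)<0$. Therefore $d$ is finite and avoids $(-\infty,0]$ on that interval.

Write $d(\lambda)=\mathcal D(\lambda^2)$, where

$$\mathcal D(z)=1+\int\frac{2s\,d\sigma(s)}{s^2-z}.$$

On the real axis, $\operatorname{Im}\mathcal D\ge0$ outside $[s_1^2,s_0^2]$. For small $\epsilon>0$, all boundary values of $\mathcal D$ thus miss the open sector $\mathcal W=\{\epsilon-ae^{i\alpha}:a>0,\ 0<\alpha<\epsilon\}$.

In the upper half-plane, $\operatorname{Im}\mathcal D>0$ near the poles. The same holds for large $|z|$, because the mass of $\sigma$ is infinite on $s>0$ and finite on $s<0$. The image of $\{\operatorname{Im}z>0,\ \mathcal D(z)\in\mathcal W\}$ is therefore bounded, open, and closed in $\mathcal W$. Hence it is empty.

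By the open mapping theorem, $\mathcal D\notin(-\infty,\epsilon)$ for $\operatorname{Im}z>0$. For the same reason, $\mathcal D'>0$ at every point where $\mathcal D<\epsilon$ in a real interval on which $\mathcal D$ is real analytic. Since $\mathcal D(-\infty)=1$, this gives $\mathcal D\ge\epsilon$ for $z<\min(s_1,E_2-\mu)^2$. Thus $d$ has no zeros in the upper half-plane or on $[0,s_0]$.

For $\lambda>s_0$ we have $0<k(-\lambda)<1$, so a zero requires $3/2<f(\lambda)<2$. All zeros are upward crossings. This excludes the first gap, because $d(s_0)>0$ if $s_0$ lies in it. In a higher gap, (C1) places the interval where $1<f<\infty$ beyond $s_0$. On this interval $d$ runs from $-\infty$ to a positive value and crosses zero once. ∎

Expansion at $\lambda=0$ gives

$$f'(0)^2d(0)=f'(0)^2+f''(0)=N'(\mu)/A^4>0.\tag{13}$$

### B. Solutions of the linear equation

Let $\mathcal C$ be the cyclic subspace generated by $\delta$, which is the same for $H$ and $L$. We say that a bounded solution of (12) has *no incoming waves* if it lies in $\mathcal C$ and

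$$\langle\chi(L)\delta,r(t)\rangle=-iA\int_{-\infty}^t\langle\chi(L)\delta,e^{-i(t-s)L}\delta\rangle\rho(s)\,ds\tag{14}$$

for each smooth $\chi$ compactly supported inside the bands. The kernel in (14) decays rapidly. Our Fourier transform is $\hat h(\lambda)=\int e^{i\lambda t}h\,dt$, and $D=i\partial_t$.

**Lemma 2.** *A solution of (12) vanishes in either of the following cases:*

*(a) It is defined for $t\le0$, and $\|r(t)\|_{H^1}\le Ce^{\epsilon t}$ with $\epsilon>0$.*

*(b) It is bounded in $H^1$ for all real $t$, has no incoming waves, and satisfies $\mathcal Q\le0$ at all times.*

*Proof.* (a) Let $\rho_0=\rho\,1_{t<0}$. By Duhamel's formula from $t=-\infty$, the function $d(D)\rho_0$ vanishes for $t<0$. Here $d(D)$ acts in $e^{\epsilon t/2}L^2$. By (4) and Lemma 1, $1/d$ is bounded and analytic for $\operatorname{Im}\lambda\ge\epsilon/2$, so it defines a causal operator. Hence $\rho_0=0$ and $r=0$.

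(b) Let $Z$ be the discrete set formed by the $\lambda_j$, the band edges, the eigenvalues of $L$, and their negatives. Take $\lambda_0\notin Z$. If $\lambda_0$ is in a band, take $\chi=1$ near it, and otherwise take $\chi=0$. Using (14) for $\chi(L)r$ and (12) for $(1-\chi(L))r$, we obtain

$$\hat r=-A\hat\rho\,(L-\lambda-i0)^{-1}P\delta$$

near $\lambda_0$. Combining $\pm\lambda_0$ gives $d\hat\rho=0$, since the contributions of the atom at $s=0$ cancel. Thus the spectrum of $r$ lies in $Z$.

Each point of $Z$ contributes a component $r_\lambda e^{-i\lambda t}$ with $r_\lambda\in H^1$ and

$$(L-\lambda)r_\lambda=-A\rho_\lambda P\delta,\qquad\rho_\lambda=A\big[r_\lambda(0)+\overline{r_{-\lambda}(0)}\big].$$

Suppose that $\lambda\ne0$ is in the spectrum of $L$. Then the first equation forces $\rho_\lambda=0$. At most one of $\pm\lambda$ is an eigenvalue, so the second equation gives $r_{\pm\lambda}=0$. For all other $\lambda$ we get $d(\lambda)\rho_\lambda=0$. Only the frequencies $\pm\lambda_j$ remain. The mean energy of such a pair is

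$$|\rho_\lambda|^2\Big\{1+\int\Big[\frac s{(s-\lambda)^2}+\frac s{(s+\lambda)^2}\Big]d\sigma\Big\}=\lambda d'(\lambda)|\rho_\lambda|^2.$$

The function $\Pi r$ is bounded and Lipschitz in time, with discrete spectrum, so it is almost periodic. Average $\mathcal Q$ over time, using Parseval's identity for its negative part and Bessel's inequality for its positive parts. The result is

$$0\ge\sum_j\lambda_jd'(\lambda_j)|\rho_{\lambda_j}|^2.$$

By Lemma 1 all components vanish. ∎

## IV. PERTURBATION ANALYSIS OF THE FIELD AT THE $\delta$-FUNCTION

In this section $\operatorname{dist}(t)\le\Delta$ on $[0,T]$, where $\Delta\ge\eta$ is small. Constants do not depend on $T$, and $o(1)$ denotes quantities that vanish with $\Delta$, uniformly in $T$. The symbol $O_p$ denotes a bound in $L^p(\mathbb R_t)$.

### A. A closed equation

Using smooth cutoffs on $[-1,0]$ and $[T,T+1]$, interpolate between $\psi$ and the nearest stationary solitons. The resulting $\Psi$ equals $\psi$ on $[0,T]$ and is a unimodular multiple of $\phi$ on either side of $[-1,T+1]$. With $q=\Psi(0,t)/A$ and $S=|q|^2q$, it satisfies

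$$i\Psi_t=(H-\mu)\Psi+A^3S\delta+h_1+h_2\delta.\tag{15}$$

The errors $h_1(t)\in H^1$ and $h_2(t)\in\mathbb C$ are $O(\eta)$ on $[-1,0]$, are $O(\Delta)$ on $[T,T+1]$, and vanish elsewhere.

Subtract $iA^2\delta(x)$ from $H$ and compensate for this in the source. The free flow $U$ of the new operator obeys $\frac d{dt}\|U\|_2^2=-2A^2|U(0,t)|^2$, so its value at $x=0$ is square integrable in time. The retarded solution of (15) then gives

$$q=\tau(D)(S+iq)+g,\qquad\tau=\frac1{f+i},\qquad\|g\|_2\lesssim\Delta,\qquad\|g\|_{L^2(t<T)}\lesssim\eta.\tag{16}$$

Here $|\tau|\le1$, and $\tau$ is continuous everywhere and smooth away from the band edges. By (4) and Cauchy's estimates, $\tau$ and its derivatives vanish at infinity, away from the finite gaps.

Next, apply Duhamel's formula to (15) between two times at which $\Psi$ is stationary. By (5), the boundary terms supply the constant tails of $S$, and we obtain

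$$(A^3\hat S+\hat h_2)(H-\mu)\,\delta=-\int e^{it(H-\mu)}h_1\,dt.$$

The right side is $O(\Delta)$ in $H^1$. The spectral density of $\delta$ for $H$ is $1/(\pi|M|)$. By (4) and (16), for any set $\Omega$ at a positive distance from all gaps,

$$\|\hat S\|_{L^2(\Omega)}+\|\hat q\|_{L^2(\Omega)}\lesssim\Delta.\tag{17}$$

This bounds the emitted radiation.

Finally, on each unit interval, $q$ is within $O(\Delta)$ of a constant in $H^{1/2}_t$. To see this, subtract the nearest soliton from $\Psi$, localize in time, and treat the potential as a source. The free Green's function at energy $\lambda+i$ is $O(\langle\lambda\rangle^{-1/2})$ at $x=0$ and $O(\langle\lambda\rangle^{-3/4})$ in $H^{-1}$. Plancherel's theorem gives the claim.

### B. Frequency windows

Fix a small $\kappa$ such that $100\kappa$ is less than $s_1$, $\Lambda_1-\mu$ and the distance from $4\mu$ to $\mathbb Z$. Choose $J_0$ so that every gap with $n>J_0$ lies within $\kappa/4$ of $n^2/2-\mu$, and take $J\gg J_0$.

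The modes $\lambda_1,\dots,\lambda_m$ in the gaps $n\le J$ are the centers of *low windows* $W_1,\dots,W_m$. These have half-width $\kappa'\ll\kappa$ and lie inside their gaps. The *high windows* have half-width $\kappa$ and centers $n^2/2-\mu$ with $n>J$. Let $W_{m+1}$ be the union of the high windows and $W$ the union of all windows. Taking $J$ large and then $\kappa'$ small, we ensure the following.

**(W1)** $W\subset(s_0,\infty)$, and $W-W$ is at a positive distance from $[s_1,s_0]$.

**(W2)** For each $j\le m+1$, the set $W_j+W_j$ is at a positive distance from the gaps, from $W$, from $W_{\ge j}-W_{\ge j}$ and from $W_{>j}+W_{\ge j}$.

Indeed, the windows with $n>J_0$, their sums and their differences lie within $2\kappa$ of $\frac12\mathbb Z-\mu$, $\frac12\mathbb Z-2\mu$ and $\frac12\mathbb Z$, respectively. These three sets are separated because $4\mu\notin\mathbb Z$. For the finitely many other modes, choose $J$ so that each high window is farther than $2\lambda_j+s_0+1$ from zero and from every other window. The remaining conditions are finite in number and follow from (C2) and the ordering of the windows.

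Let $\mathcal S$ be the class of smooth symbols that are bounded together with all their derivatives. Take a real $\chi_W\in\mathcal S$ supported in $W$ and equal to one on the middle half of each window. Take a real even $\chi_0$ supported in $(-2\kappa,2\kappa)$ and equal to one on $[-\kappa,\kappa]$. Write $q=e^\ell$ and define

$$\chi_0(D)\ell=\beta-i\vartheta,\qquad R=e^\beta,\qquad\nu=\dot\vartheta,\qquad q=e^{-i\vartheta}R(1+w),$$

$$w=u+v+y,\qquad u=\chi_W(D)w,\qquad v=\chi_W(-D)w.$$

Then $w$, $\beta$, $\nu$, $\dot\beta$ and $\dot\nu$ are $O_\infty(\Delta)$. So are $u$, $v$ and $y$. For the latter, split $w$ by a partition of unity in time and integrate twice by parts in $\lambda$. Then use the local $H^{1/2}$ bound together with $\int_W d\lambda/\lambda<\infty$.

The quantity to be estimated is

$$X=\Delta+\Gamma+\|y\|_2+\|u\|_4^2+\|v\|_4^2,\qquad\Gamma=\|\dot\beta\|_2+\|\dot\nu\|_2.\tag{18}$$

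It is finite because $\ell$ is constant on either side of $[-1,T+1]$. Note that $\|w\|_4^2\lesssim\|u\|_4^2+\|v\|_4^2+\Delta X$. We write $h\approx h'$ if $\|h-h'\|_2\le o(1)X$, and call such a difference negligible. With $Q=2|w|^2+w^2$,

$$e^{i\vartheta}S=R^3(1+2w+\bar w+Q+|w|^2w),$$

and the last term is negligible.

### C. Slow modulations

For a symbol $a$, put $a^\vartheta=e^{i\vartheta}a(D)e^{-i\vartheta}$. We need three rules.

**(i)** For symbols in $\mathcal S$, acting on functions that are $O_\infty(\Delta)$, the operators $a(D)$, $b^{\pm\vartheta}$ and multiplication by powers of $R$ commute modulo negligible terms. A product containing two symbols whose supports are a positive distance apart is negligible.

**(ii)** For $a\in\mathcal S$ and $n=1,3$,

$$a^\vartheta R^n\approx R^na(\nu)+[a(D)-a(0)](n\beta-i\vartheta)-a'(0)\nu.$$

In particular, $a^\vartheta R^n\approx0$ if $a$ vanishes on $[-2\kappa,2\kappa]$.

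**(iii)** If $a$ is bounded and uniformly continuous, the $L^2$ norm of the commutator $[a(D),\zeta]$ tends to zero with $\|\dot\zeta\|_\infty$, uniformly over $|\zeta|\le1$. In particular, $a^\vartheta-a(D)=o(1)$ on $L^2$.

To prove them, use the norms $\|h\|_{l,p}=\|\langle t-l\rangle^{-p}h\|_2$ with integers $l$ and $p$. Multipliers from $\mathcal S$ are bounded in these norms, uniformly in $l$. Let $\Gamma_l=\|\dot\beta\|_{l,1}+\|\dot\nu\|_{l,1}$, so that $\Gamma_l\lesssim\Delta$ and $\sum_l\Gamma_l^2\lesssim\Gamma^2$. Write $\vartheta=\vartheta(l)+\nu(l)(t-l)+\epsilon_l$. Then

$$|\epsilon_l|+|\beta-\beta(l)|+|\nu-\nu(l)|\lesssim\langle t-l\rangle^3\Gamma_l,\qquad a^\vartheta=e^{i\epsilon_l}a(D+\nu(l))e^{-i\epsilon_l}.$$

Replacing $b^{\pm\vartheta}$ by $b(D\pm\nu(l))$ and $R$ by $R(l)$ in a product therefore costs $O(\Delta\Gamma_l)$ in $L^2(l,l+1)$. The frozen operators commute, and separated supports stay disjoint because $\nu$ is small. Summing the squares over $l$ proves (i).

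For (ii), expand

$$a^\vartheta R^n=R(l)^ne^{i\epsilon_l}a(D+\nu(l))\,e^{n(\beta-\beta(l))-i\epsilon_l}$$

to first order in $\epsilon_l$ and $\beta-\beta(l)$. In the first-order terms, replace $R(l)$ by $1$ and $\nu(l)$ by $0$, and use $a(D)t=a(0)t+ia'(0)$. This gives the stated expression, again with error $O(\Delta\Gamma_l)$.

For (iii), approximate $a$ uniformly by symbols in $\mathcal S$. For those, subtracting $\zeta(l)$ in the same local estimate bounds the commutator by $C\|\dot\zeta\|_\infty$.

One consequence will be used repeatedly. If the support of $a\in\mathcal S$ is at a positive distance from $[-2\kappa,2\kappa]$ and $\pm W$, then

$$e^{i\vartheta}a(D)q\approx a(D)w,\qquad e^{i\vartheta}a(D)S\approx a(D)(2w+\bar w+Q).\tag{19}$$

Here (ii) removes the terms without $w$, (i) removes $u$ and $v$, and (iii) applies to the rest.

### D. Nonresonant frequencies

Call a real even $\chi\in\mathcal S$ *admissible* if it has the following properties:

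- It vanishes on $[-3\kappa,3\kappa]$, and $\|\chi(D)w\|_2\lesssim X$.
- Its support is at a positive distance from the union of all but finitely many gaps.
- Near each edge of the remaining gaps, it is identically $0$ or $1$.

For such $\chi$ we claim, with $\tilde g=e^{i\vartheta}g$, that

$$\chi(D)w\approx(\tau\chi)(D)\big[(2+i)w+\bar w+Q\big]+\chi(D)\tilde g.\tag{20}$$

Choose $a\in\mathcal S$ equal to one on a uniform neighborhood of the support of $\chi$ and supported in a slightly larger one. Split $a\tau=b_1+b_2$, where $b_1\in\mathcal S$ and $b_2$ is continuous and compactly supported in the interior of $\{\chi=1\}$. Let $b_3\in\mathcal S$ be supported in this interior and equal to one on the support of $b_2$. Then $b_2^\vartheta=b_2^\vartheta b_3^\vartheta$. Applying $e^{i\vartheta}a(D)$ to (16) and using (ii) gives

$$a^\vartheta(Rw)\approx(b_1+b_2)^\vartheta F+a^\vartheta\tilde g,\qquad F=R^3(2w+\bar w+Q)+iRw.$$

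Now apply $\chi(D)$. Rule (i) gives

$$\chi(D)a^\vartheta(Rw)\approx\chi(D)w,\qquad\chi(D)b_1^\vartheta F\approx b_1^\vartheta\chi(D)F,\qquad b_3^\vartheta F\approx b_3^\vartheta\chi(D)F.$$

It also gives $\chi(D)F\approx\chi(D)[(2+i)w+\bar w+Q]$, which is $O_2(X)$. Rule (iii) now removes $\vartheta$ from the multipliers and proves (20).

Together with its complex conjugate, (20) reads

$$\mathbb A(D)\chi(D)\begin{pmatrix}w\\ \bar w\end{pmatrix}\approx\chi(D)\begin{pmatrix}\tau(D)Q+\tilde g\\ \tau^*(D)\bar Q+\bar{\tilde g}\end{pmatrix},\qquad\mathbb A=\begin{pmatrix}(f-2)\tau&-\tau\\-\tau^*&(f^*-2)\tau^*\end{pmatrix}.\tag{21}$$

The matrix $\mathbb A$ is continuous, and it tends to the identity at infinity away from the finite gaps. Its determinant is

$$\tau\tau^*[(f-2)(f^*-2)-1]=\tau\tau^*(1-f)(1-f^*)\,d.$$

For $\lambda>0$ we have $\operatorname{Re}f^*<1$, so the determinant does not vanish where $f=1$ or $f=\infty$. By Lemma 1, its only real zeros are $0$ and $\pm\lambda_j$.

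Take a real even $\chi_1$ supported in $(-4\kappa,4\kappa)$ and equal to one on $[-3\kappa,3\kappa]$. The symbol $\chi=1-\chi_1-\chi_W(\lambda)-\chi_W(-\lambda)$ is admissible, with $\chi(D)w=(1-\chi_1(D))y$. Since $\mathbb A^{-1}$ is bounded on its support,

$$\|(1-\chi_1(D))y\|_2\lesssim\Delta+\|w\|_4^2+o(1)X.\tag{22}$$

### E. Frequencies close to that of the soliton

Let $b$ be a real even cutoff supported in $(-6\kappa,6\kappa)$ and equal to one on $[-5\kappa,5\kappa]$. On its support $f$ is real and analytic, and (16) gives $(bf)(D)q=b(D)S+O_2(\Delta)$. Apply (i)–(iii) and the relation $w=(1-\chi_0(D))\ell+O(|w|^2)$. The result is

$$b(D)\big[(f(D)-2)\ell-\bar\ell\,\big]+\Phi=h,\qquad\|h\|_2\lesssim\Delta+\|w\|_4^2+o(1)X,\tag{23}$$

where $\Phi=Rf(\nu)-R^3-f'(0)\nu+2\beta$. This function is real and of second order in $(\beta,\nu)$, so $\|\dot\Phi\|_2\lesssim\Delta\Gamma$.

Write $\ell=\ell_1+i\ell_2$, and split $f=f_e+f_o$ into even and odd parts. Differentiate the real part of (23) once, and keep the imaginary part as it is. This gives a system for $(D\ell_1,iD^2\ell_2)$ with the matrix

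$$\begin{pmatrix}f_e-3&f_o/\lambda\\ f_o/\lambda&(f_e-1)/\lambda^2\end{pmatrix}.$$

At $\lambda=0$ its determinant is $-f''(0)-f'(0)^2$, which is nonzero by (13). We take $\kappa$ small enough from the outset for the matrix to be invertible on $[-6\kappa,6\kappa]$.

The components of $\dot\ell_1$ and $\ddot\ell_2$ with $|\lambda|\le4\kappa$ are then $O_2(\|h\|_2+\Delta\Gamma)$. They control $\Gamma$. They also control $\chi_1(D)(1-\chi_0(D))\ell$, which equals $\chi_1(D)y+O_2(\|w\|_4^2)$. With (22),

$$\Gamma+\|y\|_2\lesssim\Delta+\|u\|_4^2+\|v\|_4^2+o(1)X.\tag{24}$$

### F. Radiative damping of the internal modes

Suppose that $\chi\in\mathcal S$ vanishes on $[-3\kappa,3\kappa]$ and that $|f-2|\ge1$ on its support. Then (16) and (ii) give

$$\chi^\vartheta(Rw)=\Big(\frac1{f-2}\Big)^{\!\vartheta}\chi^\vartheta\big[R^3\bar w+2(R^3-R)w\big]+O_2(X).\tag{25}$$

For $\lambda>s_0$ we have $f(-\lambda)<0$, so

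$$\gamma(\lambda)=\frac1{f(-\lambda)-2}\in(-\tfrac12,0).$$

Fix $\lambda_*\in(s_0,\min W)$ and a smooth step $\chi_+$ that vanishes near $(-\infty,s_0]$ and equals one on $[\lambda_*,\infty)$. By (4) and Cauchy's estimates, $\gamma^{(n)}=O(\lambda^{-1/2-n})$. A dyadic decomposition shows that the kernel of $\chi_+\gamma$ is integrable, as is its first moment. The part of the kernel with frequencies above a large threshold has a small $L^1$ norm, independently of the choice of windows.

Put $p=\gamma(D)u$ and use (25) with $\chi(\lambda)=\chi_+(-\lambda)$. By (i), the left side is $v+O_4(\Delta\|v\|_4)+O_2(X)$. On the right side, removing $\vartheta$ from the multiplier costs $O(\Delta)$ as an operator on $L^4$. Hence

$$v-\bar p=O_4(\Delta\sqrt X)+O_2(X).$$

Also $v-\bar p=O_\infty(\Delta)$. Splitting the time axis according to which of the two errors is larger, we find

$$\|v-\bar p\|_4^2\lesssim\Delta X,\qquad Q(w)\approx Q(u+\bar p).\tag{26}$$

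Now let $\chi\in\mathcal S$ equal one on $W_j+W_j$ and be supported in a small neighborhood of it, as allowed by (W2). Write $\mathcal F=\Delta+o(1)X$. By the radiation bound (17) and by (19), both $\chi(D)w$ and $\chi(D)(2w+\bar w+Q)$ are $O_2(\mathcal F)$. The second row of (21), for the even extension of $\chi$, gives

$$\chi(D)\bar w=(\gamma\chi)(D)(w+\bar Q)+O_2(\mathcal F).$$

Combining these three relations,

$$\|\chi(D)[Q+\gamma(D)\bar Q]\|_2\lesssim\mathcal F.\tag{27}$$

Let $u_j$ and $p_j$ be the parts of $u$ and $p$ with spectrum in $W_j$. Put $x_j=\|u_j\|_4$ and $x=\sum_{j\le m+1}x_j$, and substitute (26) into (27). Terms containing a window with index $i<j$ are $O_2(x\sum_{i<j}x_i)$. By (W2), the only other terms that survive are

$$B_j=u_j^2+2u_jp_j+\gamma(D)(2u_jp_j+p_j^2).$$

For a low window, put $\gamma_j=\gamma(\lambda_j)$. Bernstein's inequality gives

$$B_j=\big[1+2\gamma_j+\gamma(2\lambda_j)\gamma_j(2+\gamma_j)\big]u_j^2+O_2(\kappa'x_j^2).$$

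**The coefficient in brackets is always positive**, because $-\frac12<\gamma<0$. This is the Fermi golden rule for the present model. All the high windows are treated at once: for large $J$ we have $\|p_{m+1}\|_4\le x_{m+1}/10$, and hence $\|B_{m+1}\|_2\ge x_{m+1}^2/2$.

With $\kappa'$ small, we obtain the finite triangular system

$$x_j^2\lesssim\mathcal F+x\sum_{i<j}x_i,\qquad j=1,\dots,m+1.$$

If $\mathcal F=\alpha x^2$ with $\alpha\le1$, induction gives $x_j\lesssim\alpha^{2^{-j}}x$. Summing over $j$ shows that $\alpha$ is bounded below. Therefore $\|u\|_4^2\lesssim\mathcal F$. Together with (24) and (26), this gives $X\lesssim\Delta+o(1)X$, that is,

$$X\lesssim\Delta.\tag{28}$$

### G. The lowest band

We now show that much less is radiated into the lowest band. Take an admissible $\chi$ equal to one near $\pm[s_1,s_0]$ and supported in a small neighborhood of this set. By (W1),

$$\chi(D)Q\approx\chi(D)Q(u+v)=0.$$

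So (21) expresses $\chi(D)w$, up to $o(1)\Delta$, through continuous compactly supported multipliers acting on $\tilde g$ and $\bar{\tilde g}$.

Let $\zeta(t)$ decrease from $1$ at $t\le T-\Theta$ to $0$ at $t\ge T$, with $|\dot\zeta|\lesssim1/\Theta$. By (16), $\|\zeta\tilde g\|_2\lesssim\eta$. Rule (iii) then gives

$$\|\zeta\chi(D)w\|_2\lesssim\mathcal R,\qquad\mathcal R=\eta+[o(1)+\epsilon(\Theta)]\Delta,$$

where $\epsilon(\Theta)\to0$ as $\Theta\to\infty$.

Let $a$ be a cutoff equal to one on the lowest band and supported where $\chi=1$. By (19), $e^{i\vartheta}a(D)(S-q)\approx a(D)(w+\bar w)$. Also $[a(D),\zeta](S-q)=O_2(\Delta\Theta^{-1/2})$, since $S-q=O_\infty(\Delta)$. Using (iii) once more, and enlarging $\epsilon(\Theta)$, we obtain $\|a(D)\zeta(S-q)\|_2\lesssim\mathcal R$.

By (9),

$$\Pi r(T)=e^{-iTL}\Pi r(0)-iA^3\int_0^Te^{-i(T-s)L}\,\Pi\delta\,(S-q)(s)\,ds.$$

Split the source by means of $\zeta$. The part containing $\zeta$ is $O(\mathcal R)$, by Plancherel's theorem and $d\sigma\le ds/2\pi$. The rest is an integral over a time interval of length at most $\Theta$. Thus there is a compact set $\mathcal K_\Theta\subset L^2$, depending only on $\Theta$, such that

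$$\operatorname{dist}_{L^2}\big(\Pi r(T)/\Delta,\ \mathcal K_\Theta\big)\lesssim\eta/\Delta+o(1)+\epsilon(\Theta).\tag{29}$$

## V. STABILITY OF THE SOLITONS IN THE FIRST FINITE BANDGAP

### A. Orbital stability

By time reversal, it suffices to consider $t\ge0$. If (7) fails, there are solutions with $\eta_n\le n^{-3}$ whose distance eventually exceeds $n^2\eta_n$. Let $m_n(t)$ be the maximum of the distance on $[0,t]$. Let $I_n$ be the interval between the first times at which $m_n$ reaches $n\eta_n$ and $n^2\eta_n$. Along a subsequence, one of two cases occurs.

(a) There is a fixed $t_0$ such that $m_n(t+t_0)>2m_n(t)$ for all $t\in I_n$. Let $T_n$ be the right end of $I_n$.

(b) There are $t_n\in I_n$ and $b_n\to\infty$ such that $m_n(t_n+b_n)\le2m_n(t_n)$. Let $T_n\le t_n$ be a time at which the maximum $m_n(t_n)$ is attained.

In both cases put $\Delta_n=m_n(T_n)$. Then $\Delta_n\to0$, $\eta_n/\Delta_n\to0$ and $T_n\to\infty$. Consider

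$$\Delta_n^{-1}\,\overline{c_n(T_n)}\;r_n(T_n+t).$$

By (9), a subsequence converges weakly in $H^1$, locally uniformly in $t$, and the values at $x=0$ converge as well. Since $|c_n|=1+o(\Delta_n)$, the limit $r$ solves (12). In case (a) it is defined for $t\le0$ and decays exponentially as $t\to-\infty$. In case (b) it is defined and bounded for all $t$.

The limit has no incoming waves. Indeed, the component of $r_n$ orthogonal to $\mathcal C$ evolves linearly and is $O(\eta_n)$. Formula (14) follows from Duhamel's formula by dominated convergence.

By (29), the $\Pi$-components converge strongly at each $t$. Weak lower semicontinuity in (10) therefore gives $\mathcal Q(r(t))\le0$. Moreover, (11) gives $\Pi r\ne0$ at $t=0$. This contradicts Lemma 2 and proves (7).

### B. The long-time behavior

All estimates of Sec. IV now hold with $\Delta=C\eta$ for every $T$. Letting $T\to\infty$ in (28) gives $w\in L^4$ and $\dot\beta,\dot\nu\in L^2$. These functions are uniformly continuous, so they tend to zero.

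Let $\psi_*$ be a weak limit of $\psi(t_n+\cdot)$ with $t_n\to\infty$. It solves the same equation, and its value at $x=0$ is $a_*e^{-i\nu_*t}$, with $\nu_*=\lim\nu(t_n)$. The function

$$\psi_*+|a_*|^2a_*e^{-i\nu_*t}G_{\mu+\nu_*}$$

solves the linear equation with the operator $H-\mu$. Its value at $x=0$ oscillates at the frequency $\nu_*$, which lies in a gap, so this value is zero. Hence the function is orthogonal to $\mathcal C$. It also belongs to $\mathcal C$, because the linearly evolving component of $\psi$ tends weakly to zero. So it vanishes, and

$$\psi(t)-e^{-i\vartheta(t)}\phi_{\mu+\nu(t)}\rightharpoonup0.\tag{30}$$

To identify the radiation, we show that

$$\chi(D)(S-q)\in L^2\tag{31}$$

for smooth compactly supported cutoffs $\chi$ concentrated near the bands. Below the windows this follows from (19) and (28). It remains to treat $\chi$ supported above $(\lambda_*+\min W)/2$, in the set where $|f-2|\ge1$. This set contains a neighborhood of the bands.

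For finite $T$, put $Y=\chi^\vartheta(Rw)$ and $Y'=\chi^\vartheta(R\bar w)$. Equation (25) and rule (i) give

$$\|Y\|_2\le(1+C\Delta)\|Y'\|_2+C\Delta\|Y\|_2+C_\chi\Delta.$$

Next take the conjugate of (25) for the cutoff $\chi_+(-\lambda)$, and apply $\chi^\vartheta$. Since $|\gamma|<\frac12$,

$$\|Y'\|_2\le(\tfrac12+C\Delta)\|Y\|_2+C\Delta\|Y'\|_2+C_\chi\Delta.$$

The constant $C$ does not depend on $\chi$. Thus $Y$ and $Y'$ are bounded in $L^2$ uniformly in $T$, and (i) and (ii) yield (31).

Consider Duhamel's formula for $e^{itL}\chi(L)r(t)$. Split the source using a slightly larger cutoff $\tilde\chi$ that equals one near the support of $\chi$. The integral of $\tilde\chi(D)(S-q)$ converges in $L^2$ as $t\to\infty$, by (31) and Plancherel's theorem. For the other part,

$$\int_0^te^{i\lambda s}(1-\tilde\chi(D))(S-q)\,ds=i\,e^{i\lambda s}\,\frac{1-\tilde\chi(D)}{D-\lambda}(S-q)\Big|_{s=0}^{s=t}.$$

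The last multiplier has an integrable kernel that depends smoothly on $\lambda\in\operatorname{supp}\chi$. The boundary term at $s=t$ therefore contributes to $\chi(L)r(t)$ a vector in a fixed compact set.

Below any level $E$, the operator $L$ has finitely many eigenvalues, while the part of $r$ above $E$ is $O(E^{-1/2})$ in $L^2$. Let $r_+$ be the weak limit of the continuous spectral part of $e^{itL}r(t)$, which exists by the preceding decomposition. We conclude that $\psi(t)-e^{-itL}r_+$ is precompact in $L^2$ as $t\to\infty$. Together with (30), this gives

$$\|\psi(t)-e^{-i\vartheta}\phi_{\mu+\nu(t)}-e^{-itL}r_+\|_2\to0.$$

Conservation of $N$ now shows that $N(\mu+\nu(t))$ converges. By (13), so does $\nu(t)$. The resolvents of $L+\mu$ and $H$ differ by an operator of rank one, so their wave operators exist and are complete [21]. This converts $r_+$ into $\psi_+$. Returning to the original frame gives (8) in $L^2$, with $\theta=\mu t+\vartheta$. Convergence in $L^\infty$ follows from the $H^1$ bound. The Theorem is proved. ∎

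## VI. RESULTS FOR THE SINUSOIDAL LATTICE

We now prove the Corollary, returning to unshifted energies.

### A. The bandgaps

The band edges do not depend on $\xi$. They are eigenvalues of tridiagonal matrices in the bases $\cos lx$ and $\sin lx$, with $l$ of fixed parity. Write an edge of the $n$-th gap as $E=n^2/2+e_n$, where $|e_n|\le\varepsilon\le1$ by the min-max principle.

For $n\ge3$, eliminating the components with $l\ne n$ gives

$$e_n=\frac{\varepsilon^2}4(F_--F_+),\qquad F_-=\big[(E-H_{l<n})^{-1}\big]_{n-2,n-2},\qquad F_+=\big[(H_{l>n}-E)^{-1}\big]_{n+2,n+2}.$$

Since $|V|\le1$, we have $0<F_-\le1/(2n-4)$ and $0<F_+\le1/(2n)$. Thus $|e_n|\le1/8$. Jensen's inequality then gives $F_-\ge1/(2n-11/8)>F_+$, so $e_n>0$. This in turn gives $F_-\le1/(2n-3)$ and $F_+\ge1/(2n+2)$. Hence

$$0<e_n\le\frac{5\varepsilon^2}{8(2n-3)(n+1)},\qquad n\ge3.\tag{32}$$

For $\varepsilon\le1/5$, the same elimination gives $|e_2|\le2\varepsilon^2/7$. We also have $E_0\ge-\varepsilon$, and the Rayleigh-Ritz method with $\sin x$ and $\sin3x$ gives $E_2\le15/16$.

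For $\xi=0$, we use the classical ordering of the Mathieu characteristic values [22]. All gaps are open, and $\Lambda_n$ is the upper edge for odd $n$ and the lower edge for even $n$. So $M$ is positive in the odd gaps and negative in the even ones.

### B. The nonresonance conditions

Put $E_*=E_5$ in case (a) and $E_*=E_3$ in case (b). In both cases $2E_2-E_0<E_*$, and below $E_*$ the function $M$ is positive only on $(E_1,\Lambda_1)$. Therefore (C1) holds if $\mu+s_1\ge\Lambda_1$ or $f(s_1)>3/2$.

On $(E_1,\Lambda_1)$, write (3) as

$$M^2=\frac{\omega-E_1}{\Lambda_1-\omega}\,\mathcal P(\omega).$$

The factor $(E_2-\omega)/(\Lambda_1-\omega)$ of $\mathcal P$ is nondecreasing. The logarithmic derivative of the factor belonging to a higher gap is at least $(E_{2n}-\omega)^{-1}-(E_{2n-1}-\omega)^{-1}$, and it is positive if $\Lambda_n=E_{2n-1}$. Summing over the gaps,

$$(\ln\mathcal P)'\ge\frac1{\omega-E_0}-\frac1{E_*-\omega}>0.$$

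If $\mu+s_1<\Lambda_1$, it follows that $f(s_1)^2\ge2(\Lambda_1-\mu)/(\Lambda_1-\mu-s_1)$. This exceeds $9/4$ when $s_1>(\Lambda_1-E_1)/10$, which proves (C1).

Lemma 1 now locates the internal modes. In case (a), there is one in each odd gap with $n\ge3$. In both cases the differences of their frequencies exceed $2>s_0$. Two types of resonance remain to be excluded.

If the second harmonic of the mode in gap $n$ falls into the closure of gap $l$, then

$$\mu=\tfrac12(2n^2-l^2)+2e_n-e_l.\tag{33}$$

If the modes in gaps $n,n',n''$ satisfy $\lambda_{j''}-\lambda_{j'}=2\lambda_j$, then

$$2\mu=\tfrac12(2n^2+n'^2-n''^2)+2e_n+e_{n'}-e_{n''}.\tag{34}$$

Here the $e$'s denote the offsets of the relevant points within their gaps, so they obey the bounds above.

In case (a), $-1/2<\mu<15/16$. In (33) we have $l\ge4$, and $2n^2-l^2$ is congruent to $1$ modulo $8$ or to $2$ modulo $4$. By (32), the correction $2e_n-e_l$ lies between $-1/40$ and $5/48$. The only possibility is $2n^2-l^2=1$. This requires $n\ge5$, and then $|\mu-\frac12|<\varepsilon^2/12$.

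In (34), the first term is congruent to $1$ modulo $4$, so it equals $1$. Then (32) gives $|\mu-\frac12|\le5\varepsilon^2/64<\varepsilon^2/12$. Both resonances are thus excluded by hypothesis.

In case (b), either resonance would put $\mu$ within $6\varepsilon^2/7$ of a multiple of $1/4$. This is impossible, since $0.3\le\mu\le0.7$ and $|\mu-\frac12|\ge\varepsilon^2$. Hence (C2) holds in both cases. ∎

## VII. CONCLUSIONS

We have proved that GSs pinned to a repulsive $\delta$-function in the first finite bandgap are orbitally and asymptotically stable in the energy space, under conditions (C1) and (C2). The result allows an arbitrary Lipschitz lattice with infinitely many open gaps. For the sinusoidal lattice with $\varepsilon\le1$ and the $\delta$-function at a minimum, it holds without further assumptions in most of the gap. There it turns the numerical finding of Ref. [6] into a statement about the nonlinear dynamics for all times.

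The stabilizing mechanism is an imbalance of radiation. Every internal mode has positive energy and emits its second harmonic with a coefficient that cannot vanish. Emission into the negative-energy band appears only at a higher order.

The Corollary does not cover the lowest tenth of the gap or the narrow resonant interval around $\mu=1/2$. For deeper lattices the Theorem applies wherever (C1) and (C2) hold, but we have not verified them. Attractive GSs, higher gaps and the pair of $\delta$-functions are not treated here. A natural next problem is to extend the frequency-window method to a spatially distributed nonlinearity.
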